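\documentclass[prl,onecolumn,amsmath,amssymb,aps]{revtex4}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\D}{{\cal D}}
\newcommand{\J}{{\cal J}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avh}[1]{\langle #1\rangle_{\wedge}}

\begin{document}

\title{Heat fluctuations for Langevin dynamics with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat released by an underdamped Langevin system obeys an integral
fluctuation theorem for every initial condition, but the known identity
requires memoryless friction. We extend it to nonlinear systems coupled to
baths with arbitrary continuous memory kernels. The exponentiated heat must
then be weighted by a determinant, and its average is a topological degree,
equal to $+1$ for hard potentials and to $\pm1$ for asymptotically linear
forces. A mismatch between these values predicts rare events with no memoryless
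counterpart: an arbitrarily weak anharmonicity can make the absorption of a
large amount of heat exponentially more likely.
\end{abstract}

\maketitle

\section{Introduction}

Fluctuation theorems (FT's) constrain the distributions of work, heat and
entropy production arbitrarily far from equilibrium \cite{Seifert}. Heat is the
most delicate of these quantities. It contains an unbounded energy difference,
whose rare fluctuations produce exponential tails and modify the usual
symmetries \cite{tails}. For harmonic networks with white-noise baths these
effects are understood rigorously \cite{JPS}.

Rosinberg, Tarjus and Munakata \cite{RTM} found that the heat $Q$ given during a
time $t$ to a bath at inverse temperature $\beta$, by a particle of mass $m$ and
friction coefficient $\gamma$ in $d$ dimensions, satisfies the integral
fluctuation theorem (IFT)
\begin{equation}\label{old}
\av{e^{-\beta Q}}=e^{d\gamma t/m},
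\end{equation}
whatever the forces and the initial state. They used it to predict exponential
tails \cite{RTM,RTM2}. Their forces may be delayed, but the bath must have no
memory, which excludes viscoelastic fluids, phonon baths and finite
environments. The FT's known for baths with memory rest on time reversal and
involve the initial and final distributions \cite{memory}. The average of
$e^{-\beta Q}$ can be rewritten in terms of the reversed process \cite{GQ} or of
the non-unitality of a quantum channel \cite{GPM}, and heat distributions have
been computed for linear models \cite{linear}. Identities containing the
phase-space contraction are known for Markov diffusions \cite{CG}. To our
knowledge, however, Eq.~(\ref{old}) has not been extended to nonlinear systems
with memory friction.

This Letter provides such an extension. We show that memory makes
$\av{e^{-\beta Q}}$ depend on the forces, and that a universal value is restored
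by a determinant of indefinite sign. We then use the new IFT to predict rare
events in a harmonic trap and in weakly anharmonic systems. Two ingredients come
from earlier work. The Jacobian of an acausal dynamics entered an FT in the
study of delayed feedback \cite{MR}. That a Gaussian average of a signed
Jacobian is a degree underlies Ref.~\cite{PS} and the degree theory on Wiener
space \cite{Wiener}. What has to be established here is that the degree exists
for the physical dynamics, and what its value is. The necessary estimates are
proved in the Supplemental Material, Secs.~S1--S6.

\section{Integral fluctuation theorem}

Let $x\in\mathbb R^n$, $n=Nd$, collect the mass-weighted positions of $N$
particles, and let $v=\dot x$. For $0\le s\le t$ they obey
\begin{equation}\label{GLE}
\dot v=F+\sum_b\big(\xi_b-\Gamma_b^+v\big),\qquad
F(s)=-\nabla U(x(s),s)+f(x(s),x(s-\tau),s).
\end{equation}
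There are finitely many independent baths $b$, at temperatures $T_b=1/\beta_b$.
A \emph{memoryless} bath has $\Gamma_b^+v=\gamma_bv$ and
$\xi_b=(2T_b\gamma_b)^{1/2}\dot W_b$, where $\gamma_b\ge0$ is a symmetric matrix
and $W_b$ a Wiener process. A bath \emph{with memory} has a centered Gaussian
noise and
\begin{equation}
(\Gamma_b^+v)(s)=\int_0^s\Gamma_b(s-u)v(u)\,du,\qquad
\av{\xi_b(s)\xi_b(u)^{\sf T}}=T_b\Gamma_b(s-u).
\end{equation}
The kernel is any continuous, even function of positive type with values in the
symmetric matrices. It need not decay. We also write $\Gamma_b$ for the integral
operator with this kernel on the whole of $[0,t]$. It is nonnegative and of
trace class on $L^2([0,t];\mathbb R^n)$, whose scalar product and norm are
$(\cdot,\cdot)$ and $\|\cdot\|$. A bath with both kinds of friction counts as
two baths. The initial point and a continuous past path on $[-\tau,0]$ are fixed
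arbitrarily, and $\av{\cdots}$ is the average over the noises.

The function $f$ is continuous, with bounded continuous derivatives in its two
position arguments. We treat two classes of forces.
\begin{itemize}
\item \emph{Hard forces}: $U\ge0$ is $C^2$, $|\nabla U|+|\partial_sU|\le C(1+U)$,
and $(|x|^2+\|\nabla^2U\|)/U\to0$ as $|x|\to\infty$, uniformly in $s$. Examples
are quartic double wells, $\phi^4$ chains and Fermi--Pasta--Ulam chains with
fixed ends.
\item \emph{Asymptotically linear forces}: $U=0$ and $f-f^0$ is bounded, where
$f^0$ is affine in the positions with continuous coefficients. Examples are
harmonic networks, linear delayed feedback and tilted periodic potentials.
\end{itemize}

The heat is defined as usual \cite{Sekimoto}, with a Stratonovich product:
\begin{equation}\label{heat}
Q_b=\int_0^t(\Gamma_b^+v-\xi_b)\circ v\,ds,\qquad S=\sum_{b\in I}\beta_bQ_b .
\end{equation}
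Here $I$ is any set of baths. We split it into its memoryless members $I_0$ and
its members with memory $I_1$, write $S=S_0+S_1$ accordingly, and set
$\kappa=\sum_{b\in I_0}\tr\gamma_b$ and $\Gamma_I=\sum_{b\in I_1}\Gamma_b$.

The memoryless baths are handled as in Ref.~\cite{RTM}. With
$h_b=(2\beta_b\gamma_b)^{1/2}v$, It\^o's formula gives
$-S_0-\kappa t=\sum_{b\in I_0}\int(h_b\cdot dW_b-\frac12|h_b|^2ds)$. The
exponential of this quantity is the Girsanov density of the ``hat'' dynamics, in
which $\gamma_b\to-\gamma_b$ for $b\in I_0$:
\begin{equation}\label{hat}
\dot v=F-\hat\gamma v-\Gamma^+v+\xi+\sigma\dot W .
\end{equation}
In this equation $\hat\gamma$ is the resulting total instantaneous friction,
$\sigma\dot W$ is the total white noise, and $\Gamma^+$ and $\xi$ are sums over
all baths with memory. Neither dynamics explodes (Sec.~S1). Hence, for any
functional ${\cal F}$ of the path and of the colored noises,
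\begin{equation}\label{gir}
\av{{\cal F}e^{-S}}=e^{\kappa t}\avh{{\cal F}e^{-S_1}},
\end{equation}
where $\avh{\cdots}$ refers to Eq.~(\ref{hat}).

For $b\in I_1$, Eq.~(\ref{heat}) reads $Q_b=\frac12(v,\Gamma_bv)-(\xi_b,v)$.
Thus $e^{-\beta_bQ_b}$ is the change of Gaussian weight under the shift
$\xi_b\to\xi_b-\Gamma_bv$. In terms of the shifted noise, the friction force
$-\Gamma_b^+v$ becomes $+\int_s^t\Gamma_b(s-u)v(u)du$. The conjugate dynamics is
therefore acausal. It may have several solutions, and Girsanov's theorem does
not apply.

We proceed mode by mode. Diagonalize $\Gamma_b=\sum_j\phi_{bj}\otimes\phi_{bj}$,
with $\phi_{bj}\neq0$ orthogonal for fixed $b$. Then
$\xi_b=\sqrt{T_b}\sum_j\zeta_{bj}\phi_{bj}$, where the $\zeta_{bj}$ are
independent standard Gaussians. Label the pairs $(b,j)$ with $b\in I_1$ by a
single index $k$, so that $\sum_k\|\phi_k\|^2<\infty$, and put
\begin{equation}
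a_k=\sqrt{\beta_k}\,(\phi_k,v),\qquad
Y_r=\sum_{k\le r}\big(\zeta_ka_k-\tfrac12a_k^2\big),\qquad
\Gamma_r=\sum_{k\le r}\phi_k\otimes\phi_k .
\end{equation}
As $r\to\infty$, $Y_r\to-S_1$ almost surely and $\Gamma_r\to\Gamma_I$ in trace
norm. Next, let $\hat R$ be the response operator of Eq.~(\ref{hat}) along the
path $x$. It maps a force $\eta$ to the velocity $w=\dot y$ that solves
\begin{equation}\label{resp}
\dot w=Ky-\hat\gamma w-\Gamma^+w+\eta,\qquad y=w=0\ \text{ for }s\le0,
\end{equation}
with $K=\delta F/\delta x$. It defines the Fredholm determinant
\begin{equation}\label{D}
\D[x]=\det\big(1-\Gamma_I\hat R[x]\big).
\end{equation}

Now freeze all noise variables except $\zeta=(\zeta_1,\dots,\zeta_r)$, and
consider the map $\Psi_r(\zeta)=(\zeta_k-a_k)_{k\le r}$ of $\mathbb R^r$. Since
$\partial a_k/\partial\zeta_l=\sqrt{\beta_k/\beta_l}\,(\phi_k,\hat R\phi_l)$, its
Jacobian is $\D_r=\det(1-\Gamma_r\hat R)$, which tends to $\D$. If $g$ is the
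standard Gaussian density, then $g(\zeta)e^{Y_r}=g(\Psi_r(\zeta))$. For a proper
$C^1$ map, the integral formula for the Brouwer degree \cite{Nirenberg} gives
\begin{equation}\label{deg}
\int g(\zeta)\,\D_re^{Y_r}d\zeta=\int g(\Psi_r(\zeta))\det\Psi_r'(\zeta)\,d\zeta
=\deg\Psi_r ,
\end{equation}
provided the integral converges absolutely. Sections S3 and S4 establish the
following two facts for all large $r$.
\begin{itemize}
\item[(a)] For almost all values of the frozen variables, $\Psi_r$ is proper and
has the degree $\nu$ given below.
\item[(b)] $\sup_r\avh{|\D_re^{Y_r}|^p}<\infty$ for some $p>1$.
\end{itemize}
By (b) we may average Eq.~(\ref{deg}) over the frozen variables and let
$r\to\infty$. Together with Eq.~(\ref{gir}), this proves our main result:
\begin{equation}\label{IFT}
\av{\D\,e^{-S}}=\nu\,e^{\kappa t},\qquad
\nu=\begin{cases}+1&\text{for hard forces},\\
\sgn\D^0&\text{for asymptotically linear forces with }\D^0\ne0.\end{cases}
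\end{equation}
Here $\D^0$ is the path-independent determinant (\ref{D}) of the force $f^0$.
The average converges absolutely, and the identity holds for every $t$, every
initial condition and every set $I$. If $I$ consists of one memoryless bath
acting on one particle, then $\D=\nu=1$ and $\kappa=d\gamma/m$, so that
Eq.~(\ref{old}) is recovered. For the affine force $f^0$ itself,
\begin{equation}\label{lin}
\av{e^{-S}}=e^{\kappa t}/|\D^0| ,
\end{equation}
and both sides are infinite when $\D^0=0$ (Sec.~S4).

The weight has a simple meaning when $I$ contains all the baths and there is no
delay. Let $\gamma$ be the total instantaneous friction and
$K(s)=\partial F/\partial x$ at $(x(s),s)$. Linearize the equation of motion
about the time-reversed path,
\begin{equation}\label{rev}
\ddot y(s)=K(t-s)y(s)-\gamma\dot y(s)-(\Gamma^+\dot y)(s),
\end{equation}
and let $\J$ be the determinant of the $2n\times2n$ matrix $\Phi$ that maps
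$(y,\dot y)(0)$ to $(y,\dot y)(t)$. Section S5 shows that $\J=e^{-\kappa t}\D$.
Therefore
\begin{equation}\label{IFTJ}
\Big\langle\J\exp\Big(-\sum_b\beta_bQ_b\Big)\Big\rangle=\nu .
\end{equation}
The factor $\J$ measures the contraction of phase-space volume and is computed
from the recorded path. Without memory it is the constant $e^{-\kappa t}$. With
memory it fluctuates and can be negative.

Some weight is unavoidable. Take a one-dimensional trap of frequency $\omega_0$
and a single bath with memory, and let $(Ph)(s)=\int_0^sh$. Then
$\partial\hat R/\partial\omega_0^2=-\hat RP\hat R$ and $\hat R=P[1+O(t^2)]$, so
that for short times
\[
\partial\ln\D/\partial\omega_0^2=\tr(\Gamma P^3)+O(t^6)=\Gamma(0)t^4/24+o(t^4).
\]
Every nonzero kernel has $\Gamma(0)>0$. By Eq.~(\ref{lin}), $\av{e^{-\beta Q}}$
then depends on the force.

\section{Application to rare events}

We now specialize to a single bath with memory and no white noise, so that
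$\J=\D$. The first example uses Eq.~(\ref{lin}) and identifies the times at
which $\J$ is negative. The second uses the nonlinear identity at those times.

\subsection{Harmonic trap in a viscoelastic bath}

For $n=1$ and $F=-\omega_0^2x$, let $\rho$ solve Eq.~(\ref{rev}) with $\rho(0)=1$
and $\dot\rho(0)=0$. It is the normalized equilibrium autocorrelation of the
position. The solution with initial data $(0,1)$ is $-\dot\rho/\omega_0^2$, whence
\begin{equation}\label{harm}
\av{e^{-\beta Q}}=\frac1{|\J_t|},\qquad
\J_t=\frac{\dot\rho^2-\rho\ddot\rho}{\omega_0^2}.
\end{equation}
This determinant is familiar from the Fokker--Planck equation of the
non-Markovian oscillator \cite{Adelman}. Where $\J_t\ne0$, $\av{e^{-\lambda Q}}$
is finite for some $\lambda>\beta$. At a zero of $\J_t$ it is finite for
$0<\lambda<\beta$ and diverges at $\lambda=\beta$ (Sec.~S4). The left tail of the
heat distribution then has exactly the Boltzmann exponent $\beta$ after a finite
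time, which Eq.~(\ref{old}) rules out for a memoryless oscillator.

Such zeros occur for simple kernels. For $\omega_0=1$ and $\Gamma(s)=8e^{-5|s|}$,
the Laplace transform of $\rho$ is $(p^2+5p+8)/[(p+1)(p^2+4p+5)]$. This gives
\begin{equation}\label{example}
\rho(t)=2e^{-t}-e^{-2t}\cos t,\qquad \J_t=e^{-3t}\big(e^{-t}+4\sin t\big),
\end{equation}
and $\J_t$ changes sign infinitely often. More generally, suppose that $\rho$ is
eventually positive and tends to zero more slowly than any exponential. Then
$\ln\rho$ cannot be eventually concave, so $\J_t=-\rho^2(\ln\rho)''/\omega_0^2$ is
negative at arbitrarily large times.

\subsection{Weak anharmonicity}

Let $n$ be arbitrary, $f=0$, and
\begin{equation}
U=\tfrac12x\cdot K_0x+\varepsilon U_4(x),\qquad 0<\varepsilon\le1,
\end{equation}
where $K_0\ge0$ and $U_4$ is a quartic form that is positive for $x\ne0$. Fix $t$
and the initial point, and suppose that the harmonic system has $\J^0\ne0$. The
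average $\av{\J e^{-\beta Q}}$ equals $\sgn\J^0$ at $\varepsilon=0$, but it equals
$+1$ for every $\varepsilon>0$. Since typical paths are continuous in
$\varepsilon$, any difference must be carried by rare ones.

Section S6 locates these paths. There are constants $0<q_1<q_2$ such that
\begin{equation}\label{two}
\lim_{\varepsilon\to0}\big\langle\J e^{-\beta Q}\,
{\bf 1}_{\{q_1\le-\varepsilon Q\le q_2\}}\big\rangle=1-\sgn\J^0 .
\end{equation}
If $\J^0<0$, there are moreover a constant $c>0$ and numbers
$q_\varepsilon\in[q_1,q_2]$ such that, for small $\varepsilon$,
\begin{equation}\label{hump}
{\rm Prob}\big(|Q+q_\varepsilon/\varepsilon|\le1\big)\ge
c\,\varepsilon\,e^{-\beta q_\varepsilon/\varepsilon}.
\end{equation}
In the harmonic system the same event has probability at most
$Ce^{-\lambda q_\varepsilon/\varepsilon}$, with $\lambda>\beta$. A weak hard
anharmonicity thus increases it by a factor that is exponentially large in
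$1/\varepsilon$. This happens although the anharmonicity suppresses the far tail:
$\av{e^{-\lambda Q}}$ becomes finite for all $\lambda>0$ (Sec.~S3). In the model
of Eq.~(\ref{example}) the effect is present, for instance, at $t=3\pi/2$.
Equation (\ref{two}) also shows that the sign of the weight is essential, because
$\liminf_{\varepsilon\to0}\av{|\J|e^{-\beta Q}}\ge3$ when $\J^0<0$.

A memoryless bath behaves differently. There $\av{e^{-\beta Q}}$ is independent of
$\varepsilon\ge0$ by Eq.~(\ref{old}), and $Q$ converges almost surely as
$\varepsilon\to0$. Scheff\'e's lemma then gives
$\av{e^{-\beta Q}{\bf 1}_{\{-\varepsilon Q\ge q_1\}}}\to0$ for every $q_1>0$.

\section{Concluding remarks}

The heat IFT of Ref.~\cite{RTM} is the special case of a degree formula in which
the Jacobian is constant and the degree is one. The general formula holds for any
continuous memory kernel. It also gives a practical test: a negative sign of the
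harmonic determinant $\J^0$ guarantees nonperturbative absorption events once a
weak quartic term is added, with no need to sample them.

Our proof does not cover kernels that diverge at the origin, such as
$|s|^{-\alpha}$, or couplings to the bath that are nonlinear in $x$. It requires
the noise to be independent of the initial data, which in general fails in a
nonequilibrium steady state with memory. Finally, Eqs.~(\ref{two}) and
(\ref{hump}) concern fixed observation times. Their consequences for the
long-time large deviations remain open.

\section*{Supplemental Material}

Let $H=\frac12|v|^2+U$, $E_s=1+\sup_{u\le s}H(u)$ and $E=E_t$. Constants $C$ may
depend on $t$, the model and the initial data, but not on $r$. Subscripts
indicate further dependences.

\subsection*{S1. Energy bounds}

We consider Eq.~(\ref{hat}) with an arbitrary matrix $\hat\gamma$, which includes
Eq.~(\ref{GLE}). At time $s$, each of $|x|$, $|v|$, $|f|$ and $|\Gamma^+v|$ is at
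most $C\sqrt{E_s}$.

First fix a continuous path $W$ and put $\tilde v=v-\sigma W$. Then
\[
\frac{d}{ds}\Big(\tfrac12|\tilde v|^2+U\Big)=\partial_sU+\nabla U\cdot\sigma W
+\tilde v\cdot(f-\hat\gamma v-\Gamma^+v+\xi)\le C_WE_s+|\xi|^2 .
\]
Gronwall's lemma gives
\begin{equation}\label{pathE}
E\le C_W(1+\|\xi\|^2).
\end{equation}
The equation for $(x,\tilde v)$ is causal with a $C^1$ right-hand side. It
therefore has a unique global solution, which is a $C^1$ function of $\xi\in L^2$.
The derivative of $v$ with respect to $\xi$ is $\hat R$.

Second, It\^o's formula gives $H(s)\le H(0)+C\int_0^sE_udu+\|\xi\|^2+M_s$. Here
$M_s=\int_0^sv\cdot\sigma dW$ has quadratic variation $[M]_s\le C\int_0^sE_udu$.
The variable $M^*=\sup_s(M_s-\frac12[M]_s)$ satisfies
${\rm Prob}(M^*\ge u)\le e^{-u}$, by the maximal inequality for the exponential
supermartingale. Gronwall's lemma now yields $E\le C(1+\|\xi\|^2+M^*)$. Since
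$\xi$ is Gaussian in $L^2$,
\begin{equation}\label{momE}
\avh{e^{p_0E}}<\infty\quad\text{for some }p_0>0 .
\end{equation}

\subsection*{S2. Bound on the determinants}

Let $(Gh)(s)=\int_0^se^{-\hat\gamma(s-u)}h(u)du$ and $V=G(\Gamma^+-KP)$. Equation
(\ref{resp}) reads $(1+V)w=G\eta$, so $\hat R=(1+V)^{-1}G$. The operator $V$ is a
product of two Hilbert--Schmidt operators, with trace norm
$\|V\|_1\le C(1+\|K\|)$. It is also a Volterra operator with bounded kernel, so it
has no nonzero eigenvalue and $\det(1+V)=1$. We use in addition
$\det(1+AB)=\det(1+BA)$, $|\det(1+A)|\le e^{\|A\|_1}$, and the continuity of the
determinant in trace norm \cite{Simon}. They give
\begin{equation}\label{detb}
\D_r=\det(1+V-G\Gamma_r),\qquad
|\D_r|\le\exp\Big[C\big(1+\sup_s\|\nabla^2U(x(s),s)\|\big)\Big],
\end{equation}
and likewise for $\D$, with $\Gamma_I$ in place of $\Gamma_r$.

\subsection*{S3. Hard forces}

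For every $\delta\in(0,1)$ there are deterministic numbers $\theta_k\in(0,\delta]$
with $\sum_k\theta_k<\infty$ such that
\begin{equation}\label{key}
\sum_k a_k^2/\theta_k\le\delta E+C_\delta .
\end{equation}
To prove this, apply Bessel's inequality to each bath:
$\sum_ka_k^2/\|\phi_k\|^2\le(\sum_{b\in I_1}\beta_b)\|v\|^2\le C_1E$. Choose
$l\ge1$ so large that $\theta_k=2C_1\|\phi_k\|^2/\delta$ is at most $\delta$ for
$k>l$. These modes contribute at most $\delta E/2$. For $k\le l$ take
$\theta_k=\delta$. For any $C^1$ function $\psi$, integration by parts gives
\[
|(\phi_k,v)|\le\|\phi_k-\psi\|\sqrt{2tE}+C_\psi\sup_s|x(s)| .
\]
Hardness implies $\sup_s|x|^2\le\delta'E+C_{\delta'}$ for every $\delta'>0$. Taking
first $\psi$ close to $\phi_k$ and then $\delta'$ small, we obtain
$a_k^2\le\delta^2E/(2l)+C_\delta$ for each $k\le l$. This proves Eq.~(\ref{key}).

\emph{Proof of (a).} With the other variables frozen, Eq.~(\ref{pathE}) gives
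$E=O(1+|\zeta|^2)$. By Eq.~(\ref{key}), $\sum_ka_k^2\le\delta^2E+C_\delta$ for every
$\delta$. Hence $\Psi_r(\zeta)-\zeta=o(|\zeta|)$. The straight homotopy from
$\Psi_r$ to the identity is therefore proper, and the degree is $1$.

\emph{Proof of (b).} Young's inequality, Eqs.~(\ref{key}) and (\ref{detb}), and
hardness give
\begin{equation}\label{dom}
Y_r\le\tfrac12\sum_k\theta_k\zeta_k^2+\tfrac12(\delta E+C_\delta),\qquad
|\D_r|\le C_\delta e^{\delta E}.
\end{equation}
The average of $\exp(p\sum_k\theta_k\zeta_k^2)$ is $\prod_k(1-2p\theta_k)^{-1/2}$,
which is finite for $2p\delta<1$. Given any $p>1$, take $\delta$ small and apply
the Cauchy--Schwarz inequality and Eq.~(\ref{momE}). This proves (b). It also
shows that $\avh{e^{-pS_1}}<\infty$ for all $p>0$.

\subsection*{S4. Asymptotically linear forces}

A superscript $0$ refers to the force $f^0$, with the same noises. The map
$\Psi_r^0$ is affine with determinant $\D_r^0$. Integrating over $\zeta$ first,
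we get
\begin{equation}\label{gauss}
\avh{e^{Y_r^0}}=1/|\D_r^0|\in(0,\infty].
\end{equation}
The variables $Y_r^0$ are of degree at most two in the Gaussian noises, and they
converge in mean square to $Y^0=-S_1^0$. Any such variable can be written as
$Y=c+\sum_j[b_jZ_j+\mu_j(Z_j^2-1)]$, with independent standard Gaussians $Z_j$ and
square-summable coefficients \cite{Janson}. Integrating over each $Z_j$ shows two
things:
\begin{itemize}
\item For $p>0$, $e^{pY}$ is integrable if and only if $2p\mu_j<1$ for all $j$.
\item If $Y\to0$ in mean square, the average of $e^{pY}$ tends to $1$ for every $p$.
\end{itemize}
Suppose that $e^{Y^0}$ is integrable. By the first point it lies in $L^p$ for some
$p>1$. By the second point and H\"older's inequality,
$e^{Y_r^0}=e^{Y^0}e^{Y_r^0-Y^0}$ is then bounded, for large $r$, in some $L^{p'}$
with $p'>1$. Equation (\ref{gauss}) then gives
$\avh{e^{Y^0}}=1/|\D^0|$, and in particular $\D^0\ne0$. Conversely, if $\D^0\ne0$,
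Fatou's lemma and Eq.~(\ref{gauss}) show that $e^{Y^0}$ is integrable. This proves
Eq.~(\ref{lin}).

With a single bath, $Y_r^0=\frac12(|\zeta|^2-|\Psi^0_r(\zeta)|^2)$, where $\Psi_r^0$
is affine in all the $\zeta_k$. Hence $\mu_j\le\frac12$ for $Y^0$, and
$\av{e^{-\lambda Q}}<\infty$ for $0<\lambda<\beta$, even if $\D^0=0$.

Now let $f-f^0$ be bounded and $\D^0\ne0$. Then $v-v^0=\hat R^0(f-f^0)$, with the
forces evaluated along $x$, so $\|v-v^0\|\le C$. Thus $\Psi_r-\Psi_r^0$ is
bounded. For large $r$, $\Psi_r$ is consequently proper, with degree
$\sgn\D_r^0=\sgn\D^0$. This is (a).

For (b), a partial sum of the orthogonal expansion of $\xi_b$ has norm at most
$\|\xi_b\|$. Therefore $|Y_r-Y_r^0|\le C(1+\|v^0\|+\sum_{b\in I_1}\|\xi_b\|)$. The
right-hand side is a sum of norms of Gaussian vectors and has all exponential
moments. Since $\D_r$ is bounded by Eq.~(\ref{detb}), H\"older's inequality gives
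(b).

\subsection*{S5. Reduction to a finite determinant}

The calculation is of Gel'fand--Yaglom type \cite{GY}. Here $\hat\gamma=-\gamma$ and
$\Gamma_I=\Gamma^++(\Gamma^+)^*$, so Eq.~(\ref{detb}) gives
$\D=\det\{1-G[KP+(\Gamma^+)^*]\}$. Conjugating by the reflection $s\to t-s$ and
commuting the two factors, we find
\[
\D=\det\big[1-(\tilde KP^*+\Gamma^+)\tilde G\big],\qquad
\tilde K(s)=K(t-s),\qquad
(\tilde Gh)(s)=\int_s^te^{\gamma(u-s)}h(u)du .
\]
Write Eq.~(\ref{rev}) as $\dot z=Lz+(0,Bz)$, with $z=(y,w)$, $Lz=(w,-\gamma w)$ and
$Bz=\tilde Ky-\Gamma^+w$. Let $Z_+h$ and $Z_-h$ be the solutions of
$\dot z=Lz+(0,h)$ that vanish at $s=0$ and at $s=t$, respectively. Then
$Z_-h=(P^*\tilde Gh,-\tilde Gh)$, and so $\D=\det(1-BZ_-)$.

Moreover $Z_-=Z_+-{\cal E}{\cal C}$, where $({\cal E}c)(s)=e^{Ls}c$ for
$c\in\mathbb R^{2n}$, and ${\cal C}h=e^{-Lt}(Z_+h)(t)$. As in Sec.~S2,
$\det(1-BZ_+)=1$. Hence $\D$ is a $2n\times2n$ determinant,
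\[
\D=\det\big[1+{\cal C}(1-BZ_+)^{-1}B{\cal E}\big].
\]
The solution of Eq.~(\ref{rev}) with $z(0)=c$ is $z={\cal E}c+Z_+h$, where
$h=(1-BZ_+)^{-1}B{\cal E}c$. It satisfies $z(t)=e^{Lt}(c+{\cal C}h)$, so the matrix
in brackets is $e^{-Lt}\Phi$. Since $\det e^{Lt}=e^{-\kappa t}$, we conclude that
$\J=e^{-\kappa t}\D$.

\subsection*{S6. Weak anharmonicity}

All constants in this section are independent of $\varepsilon\le1$. We have
$-Q=H(t)-H(0)\le E$. Because $\int_0^sv\cdot\Gamma^+v\,du\ge0$, we also have
$H(s)\le H(0)+\|\xi\|\sqrt{2tE}$. Thus $E\le C(1+\|\xi\|^2)$ and
$\av{e^{p_0E}}\le C$ for some $p_0>0$. The bound $\varepsilon U_4\le E$ and
Eq.~(\ref{detb}) give
\begin{equation}\label{eps}
\sup_s|x|^2\le C\sqrt{E/\varepsilon},\qquad
|\J|\le\exp\big[C(1+\sqrt{\varepsilon E})\big].
\end{equation}
We split the identity $\av{\J e^{-\beta Q}}=1$ according to the value of
$\varepsilon E$.

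\emph{High energies, $\varepsilon E\ge q_2$.} On this event
$\sup_s|x|^2\le CE/\sqrt{q_2}$, and $|\J|\le C_\delta e^{\delta E}$ for any $\delta$.
Given $\delta$, the proof of Eqs.~(\ref{key}) and (\ref{dom}) therefore applies on
this event, uniformly in $\varepsilon$, once $q_2$ is large. Choosing $\delta$ small
makes the restriction of $\J e^{-\beta Q}$ to the event bounded in $L^2$. The
probability of the event tends to zero, and hence so does its absolute
contribution.

\emph{Low energies, $\varepsilon E\le q_0$.} We have
$v-v^0=-\varepsilon\hat R^0\nabla U_4(x)$ and $|x|\le C\sqrt E$. Hence
$\|v-v^0\|\le C\varepsilon E^{3/2}\le Cq_0\sqrt E$, and
\[
|Q-Q^0|\le C\|v-v^0\|\,\big(\|\xi\|+\|v\|+\|v^0\|\big)\le Cq_0(1+\|\xi\|^2).
\]
By Sec.~S4, $e^{-\beta Q^0}\in L^p$ for some $p>1$, and $\J$ is bounded on this event.
For small $q_0$, H\"older's inequality thus provides an integrable majorant that
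does not depend on $\varepsilon$. For each noise realization the event holds for all
small $\varepsilon$, with $Q\to Q^0$ and $\J\to\J^0$. By dominated convergence, its
contribution tends to $\J^0\av{e^{-\beta Q^0}}=\sgn\J^0$. Its part with
$-\varepsilon Q\ge q_1$ tends to zero for any $q_1>0$.

\emph{Intermediate energies, $q_0<\varepsilon E<q_2$.} Here $|\J|\le C$ by
Eq.~(\ref{eps}). The part with $-\varepsilon Q<q_1$ contributes at most
$Ce^{(\beta q_1-p_0q_0)/\varepsilon}$, which tends to zero if we choose
$q_1<\min(p_0q_0/\beta,q_2)$.

The remaining event is ${\cal B}=\{q_0<\varepsilon E<q_2,\ -\varepsilon Q\ge q_1\}$.
Its contribution must tend to $1-\sgn\J^0$. It is contained in
$\{q_1\le-\varepsilon Q\le q_2\}$, and the difference between the two events lies
in parts just shown to be negligible. This proves Eq.~(\ref{two}).

If $\J^0<0$, the bound $|\J|\le C$ on ${\cal B}$ gives
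$\av{e^{-\beta Q}{\bf 1}_{\cal B}}\ge1/C$ for small $\varepsilon$. The range of $Q$ on
${\cal B}$ is covered by $O(1/\varepsilon)$ intervals of unit length. One of them
carries at least a fraction of order $\varepsilon$ of this average, which proves
Eq.~(\ref{hump}).

\end{document}
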